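# Synchronization without monotonicity: an exact relational rule for hybrid programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The synchronization rule of relational differential dynamic logic compares two differential equations at equal values of two "level" functions. It requires both levels to have strictly positive derivative. We remove this hypothesis and allow any number of hybrid programs, with loops. The premises of the new rule are necessary and sufficient for relational invariance. Each premise either runs a single program or is a local condition on a flow with several independent times. For semialgebraic invariants we reduce the local conditions effectively to real arithmetic, including at points where the synchronized equation is singular. Relational invariance therefore becomes decidable for weakly monotone levels, in exponential time for a fixed number of programs. Without monotonicity it is undecidable, so the single-program premises cannot in general be replaced by arithmetic.

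## 1. Previous results

We use differential dynamic logic (dL) and identify formulas with sets of states. The program $\delta=(\dot x=f\ \&\ Q)$ follows $\dot x=f(x)$ for any duration throughout which $Q$ holds. We write $\mathcal L$ for the Lie derivative, and $\Gamma\vdash\varphi$ for validity of $\Gamma\to\varphi$. "First-order" refers to real arithmetic.

Let $\delta_1,\delta_2$ have disjoint variables, and let $g_i$ be a term in the variables of $\delta_i$. Put
$$\delta_1\otimes\delta_2=\Big(\dot x_1=f_1,\ \dot x_2=\tfrac{\mathcal Lg_1}{\mathcal Lg_2}f_2\ \ \&\ \ Q_1\wedge Q_2\wedge\mathcal Lg_1>0\wedge\mathcal Lg_2>0\Big).$$
The main theorem of Kolčák, Dubut, Hasuo, Katsumata, Sprunger and Yamada [1, Theorem 24] is the soundness of
$$\frac{\Gamma\vdash g_1=g_2\quad\ E\vdash g_1=g_2\quad\ \Gamma\vdash[\delta_i]\,\mathcal Lg_i>0\ \ (i=1,2)\quad\ \Gamma\vdash[\delta_1\otimes\delta_2](E\to\varphi)}{\Gamma\vdash[\delta_1;\delta_2](E\to\varphi)}\ \text{(Sync)}.$$
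If $g_i$ is the position of a car, positivity excludes starting from rest, stopping and reversing. The paper treats a two-mode example piecewise and leaves wider classes of programs to future work. To my knowledge, (Sync) is still the strongest rule of its kind.

For a *single* polynomial differential equation, invariance is well understood. Liu, Zhan and Zhao [2] proved that invariance of semialgebraic sets is decidable. Platzer and Tan [3] gave a complete axiomatization, based on local progress and real induction, and also decided equational postconditions. Panja and Platzer [4] recently gave another complete axiomatization. These results have one time variable. They apply to $\delta_1\otimes\delta_2$ only where that equation is defined.

The refinement calculus of Hellwig, Qian and Platzer [5] relates differential-algebraic programs, but compares traces of equal duration at equal times. Its completeness result concerns index reduction.

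One cannot remove positivity by clearing denominators. The field $\big((\mathcal Lg_2)f_1,(\mathcal Lg_1)f_2\big)$ vanishes when both cars are at rest, so it would "prove" that two accelerating cars never both reach a wall. Such singular points are the main difficulty.

## 2. New results

### Setting

Fix $k\ge2$ systems on disjoint tuples of variables $x_1,\dots,x_k$, with $n$ variables in all:
$$H_i=(\beta_i\cup\delta_{i,0}\cup\dots\cup\delta_{i,r_i})^*,\qquad \delta_{i,m}=(\dot x_i=f_{i,m}\ \&\ Q_{i,m}).$$
The fields are polynomial over $\mathbb Q$. The domains $Q_{i,m}$ and the jump relation $\beta_i$ are first-order. Mode $0$ is the *idle* mode $(\dot x_i=0\ \&\ \text{true})$; including it does not change $H_i$.

Each system has a polynomial *level* $g_i(x_i)$ over $\mathbb Q$, unchanged by its jumps. Write
$$H=H_1;\dots;H_k,\qquad \Delta=(g_1=\dots=g_k).$$

Auxiliary variables bring arbitrary hybrid programs and level terms into this form:

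- Control flow is encoded by a program counter, whose initial and final values are added to $\Gamma$ and $E$.
- A quotient $1/q$, used where $q\ne0$, becomes a variable $z$ with $zq=1$ and $\dot z=-z^2\mathcal Lq$.
- If jumps change $g$, use as level a fresh variable $z$, initially equal to $g$. Let $\dot z=\mathcal Lg$ in each original mode, and follow each jump by $(\dot z=1\cup\dot z=-1);\,?z=g$.

For a tuple $\mu$ of modes and $t\in\mathbb R^k$, let $\Phi_\mu(t,x)$ be the state obtained by moving each $x_i$ along $f_{i,\mu_i}$ for time $t_i$. Put $S_\mu=\Delta\wedge\bigwedge_iQ_{i,\mu_i}$.

A *schedule* is a continuous map $\theta:[0,1]\to\mathbb R^k$ with $\theta(0)=0$ and nondecreasing coordinates. A *$(\mu,S)$-step* goes from $x$ to $\Phi_\mu(\theta(1),x)$, where $\theta$ is a schedule such that $\Phi_\mu(\theta(s),x)$ is defined and lies in $S$ for all $s$. We use two kinds of move:

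- A *synchronous step* is a $(\mu,S_\mu)$-step for some $\mu$. Let $\Sigma$ denote this relation.
- An *excursion* is a run of $X_i=(?\Delta;H_i;?\Delta)$. One system runs alone and returns to its starting level.

Finally, $x$ satisfies $\Diamond^\pm_\mu P$ if there are $t\in[0,\infty)^k$ arbitrarily close to $0$ with $\Phi_\mu(\pm t,x)\in P$. We allow $t=0$. These modalities are expressible in dL using clocks. Let $\mathrm{Loc}_{\mu,S}(J)$ be the pair of conditions
$$J\wedge S\vdash\neg\Diamond^+_\mu(S\wedge\neg J),\qquad \neg J\wedge S\vdash\neg\Diamond^-_\mu(S\wedge J).$$
Let $\mathrm{Loc}(J)$ mean that $\mathrm{Loc}_{\mu,S_\mu}(J)$ holds for every $\mu$.

### Statements

**Theorem 1 (synchronization).** With no assumption on the derivatives of the levels, the following hold.

(a) As relations, $\ ?\Delta;H;?\Delta\ =\ ?\Delta;(\Sigma\cup X_1\cup\dots\cup X_k)^*$.

(b) For every set $J\subseteq\Delta$,
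$$J\vdash[H](\Delta\to J)\iff \mathrm{Loc}(J)\ \text{ and }\ J\vdash[H_i](\Delta\to J)\text{ for all }i.$$

(c) The following rule is sound:
$$\frac{\Gamma\vdash J\quad J\vdash\Delta\quad E\vdash\Delta\quad J\wedge E\vdash\varphi\quad \mathrm{Loc}(J)\quad J\vdash[H_i](\Delta\to J)\ \ (1\le i\le k)}{\Gamma\vdash[H](E\to\varphi)}\ (\text{Sync}^*).$$
Conversely, if $\Gamma\vdash\Delta$, $E\vdash\Delta$ and the conclusion holds, then some dL formula $J$ satisfies all the premises.

Part (a) contains (Sync). Under the positivity hypotheses, excursions do not change the state. The constraint $g_1=g_2$ then determines $t_2$ as a function of $t_1$ with derivative $\mathcal Lg_1/\mathcal Lg_2$. So synchronous steps are exactly runs of $\delta_1\otimes\delta_2$.

The main technical result is that the local premises are arithmetic.

**Theorem 2 (elimination of the local modalities).** For first-order $P$, one can compute first-order formulas equivalent to $\Diamond^+_\mu P$ and $\Diamond^-_\mu P$. Hence $\mathrm{Loc}_{\mu,S}(J)$ is decidable for first-order $S$ and $J$. For fixed $k$ and quantifier-free input of length $\ell$, it is decidable in time $2^{\mathrm{poly}(\ell)}$.

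Call a run *monotone* if its level is nondecreasing or nonincreasing. Such a run may start at rest, stop, wait and restart. Call a tuple of runs, one for each system, *matched* if it starts and ends in $\Delta$.

**Theorem 3 (decidability).** Let $J,S,\Gamma$ be first-order.

(a) A set $J\subseteq\Delta$ is preserved by all matched tuples of monotone runs if and only if $\mathrm{Loc}(J)$ holds and $J\vdash[\beta_i]J$ for all $i$.

(b) $J$ is preserved by all $(\mu,S)$-steps if and only if $\mathrm{Loc}_{\mu,S}(J)$ holds.

(c) Let $\mu$ select the modes $\delta_1,\dots,\delta_k$. Suppose that $\Gamma\vdash\Delta$ and that all runs of each $\delta_i$ from $\Gamma$ are monotone. Then, for every polynomial $p$ over $\mathbb Q$,
$$\Gamma\vdash[\delta_1;\dots;\delta_k](\Delta\to p=0)\iff\Gamma\wedge S_\mu\vdash\neg\Diamond^+_\mu(S_\mu\wedge p\ne0).$$

All three properties are therefore decidable, in exponential time for fixed $k$ and quantifier-free input.

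By (a), if all runs from $\Gamma$ are monotone, the last premises of (Sync\*) may be replaced by the arithmetic conditions $J\vdash[\beta_i]J$. Part (b) extends the theorem of [2] from one time variable to $k$. It allows any semialgebraic alignment $S$, such as $|g_1-g_2|\le\varepsilon$. Part (c) needs no invariant to be supplied.

**Proposition 4 (the limit of decidability).** Without monotonicity, validity of $J\vdash[\delta_1;\delta_2](\Delta\to J)$ is undecidable for quantifier-free $J\subseteq\Delta$. So is validity of the left side of Theorem 3(c).

Two qualifications apply. The formula $J$ in the converse of Theorem 1(c) need not be first-order. Also, the bounds behind Theorem 2 are very large, and I make no claim of practical efficiency.

## 3. Proof of Theorem 1

### Part (a)

In a synchronous step, $\theta_i$ takes every value in $[0,\theta_i(1)]$. Each system therefore performs a legal flow. The $H_i$ commute and are reflexive and transitive, so $H$ is reflexive and transitive. This proves the inclusion $\supseteq$.

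For the converse, take a matched tuple of runs from level $l$ to level $l'$. If $l=l'$, execute the runs one after another; each is an excursion. Otherwise assume $l<l'$, negating all levels if necessary.

Along a flow, the level is analytic on a neighbourhood of a compact time interval. It is therefore constant or has finitely many critical points there. Cut each run into finitely many *pieces*, each of which is a jump, a flow of constant level, or a flow of strictly monotone level.

Let $l=l_0<\dots<l_m=l'$ list the levels in $[l,l']$ of all endpoints of pieces, over all $k$ runs. Cut each strictly monotone piece again wherever it crosses some $l_j$. Then:

1. every endpoint level that lies in $[l,l']$ is some $l_j$;
2. no $l_j$ lies strictly between the two endpoint levels of a piece.

For $1\le j\le m$, let $A_{ij}$ be the first piece of run $i$ that ends at a level $\ge l_j$. It starts below $l_j$. By (2), it ends exactly at $l_j$ and starts at a level $\ge l_{j-1}$. By (1), it starts exactly at $l_{j-1}$. So $A_{ij}$ is a single flow whose level increases strictly from $l_{j-1}$ to $l_j$.

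These pieces occur in order of increasing $j$. Run $i$ thus has the form
$$e_{i0}\,A_{i1}\,e_{i1}\cdots A_{im}\,e_{im},$$
where the possibly empty subrun $e_{ij}$ starts and ends at level $l_j$.

Let $G_{ij}$ be the level along $A_{ij}$ as a function of elapsed time. It has a continuous increasing inverse. The schedule
$$\theta_i(s)=G_{ij}^{-1}\big((1-s)l_{j-1}+sl_j\big)$$
executes $A_{1j},\dots,A_{kj}$ as one synchronous step. At level $l_j$, execute $e_{1j},\dots,e_{kj}$ in turn as excursions. The variables are disjoint, so this reaches the original final state. ∎

### Two lemmas

The first lemma adapts the real induction argument of [2, 3] to schedules.

**Lemma 5.** For any sets $S$ and $J$, if $\mathrm{Loc}_{\mu,S}(J)$ holds, then $(\mu,S)$-steps preserve $J$.

*Proof.* Let $y(s)=\Phi_\mu(\theta(s),x)\in S$ with $y(0)\in J$. Suppose that $y$ leaves $J$, and let $s_*=\inf\{s:y(s)\notin J\}$. We have
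$$y(s)=\Phi_\mu\big(\theta(s)-\theta(s_*),\,y(s_*)\big).$$
If $y(s_*)\in J$, there are $s\downarrow s_*$ with $y(s)\notin J$. Then $y(s_*)$ satisfies $\Diamond_\mu^+(S\wedge\neg J)$, contradicting the first condition. If $y(s_*)\notin J$, then $s_*>0$ and $y(s)\in J$ for $s<s_*$. Then $y(s_*)$ satisfies $\Diamond_\mu^-(S\wedge J)$, contradicting the second. ∎

**Lemma 6.** Let $x\in S_\mu$. For all sufficiently small $t\in[0,\infty)^k$:

- if $\Phi_\mu(t,x)\in S_\mu$, then the flows of durations $t_i$ form a matched tuple of monotone runs from $x$ to $\Phi_\mu(t,x)$;
- if $\Phi_\mu(-t,x)\in S_\mu$, then they form such a tuple from $\Phi_\mu(-t,x)$ to $x$.

*Proof.* A function analytic at $0$ has constant sign on some interval $(0,\varepsilon)$. So along the $i$-th flow from $x$, the truth value of $Q_{i,\mu_i}$ and the sign of $\mathcal Lg_i$ are constant on some $(0,\varepsilon)$. If $t_i<\varepsilon$ and $Q_{i,\mu_i}$ holds at times $0$ and $t_i$, it therefore holds on $[0,t_i]$, and the level is monotone there. The backward case is the same. ∎

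### Parts (b) and (c)

Suppose $J\vdash[H](\Delta\to J)$. Letting all systems but one idle gives the single-system conditions. If $\mathrm{Loc}(J)$ failed, Lemma 6 would give a matched tuple of runs from $J$ to $\neg J$, which is impossible.

Conversely, $\mathrm{Loc}(J)$ and Lemma 5 show that $\Sigma$ preserves $J$. The single-system conditions say that each $X_i$ preserves $J$. Part (a) then gives $J\vdash[H](\Delta\to J)$. This proves (b).

Soundness of (Sync\*) follows at once from (b). For the converse, take $J=\Delta\wedge[H](E\to\varphi)$. By hypothesis $\Gamma\vdash J$. Reflexivity of $H$ gives $J\wedge E\vdash\varphi$. Transitivity gives $J\vdash[H](\Delta\to J)$, so (b) supplies the remaining premises. ∎

## 4. Proof of Theorem 2

We replace the flow by Taylor polynomials of a computable order that does not depend on the state. Equations must be removed first, because truncation can destroy their zero sets.

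Using polar curves and Taylor truncation in this way is Gabrielov's idea from the Pfaffian setting [7, 8]. General polynomial flows need not be Pfaffian, so we use the multiplicity bound of Binyamini and Novikov [6]. They derive a Łojasiewicz inequality from it and anticipate further applications of this kind.

### 4.1 Cited tools

Fix $\mu$ and drop it from the notation. Let $e\ge2$ bound the degrees of the fields. Fix $x\in\mathbb R^n$. The map $t\mapsto\Phi(t,x)$ is holomorphic on a polydisc $\Omega\subset\mathbb C^k$ about $0$. Its partial derivatives are polynomials of degree at most $e$ in its $n$ components. These components thus form a *Noetherian chain* in the sense of [6].

A *Noetherian function of degree $\le d$* is a function $R(t,\Phi(t,x))$, where $R$ is a polynomial of degree $\le d$. It is *real* if $R$ is real. For $d\ge e$, its partial derivatives are Noetherian of degree $\le2d$.

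**Multiplicity bound** ([6, Theorem 1 and §3.1]). *Let $\psi_1,\dots,\psi_{k-1},\rho$ be Noetherian of degree $\le d$, where $d\ge e$. Let $C$ be a one-dimensional irreducible component of the germ of $\{\psi_1=\dots=\psi_{k-1}=0\}$ at $t_*\in\Omega$. If $\rho$ is nonconstant on $C$, then*
$$\operatorname{ord}_C\big(\rho-\rho(t_*)\big)\le B(d):=\big(d(n+k)\big)^{16(n+k)^{20k+3}}.$$

The order is measured on the normalization of $C$. The germ may have other components of higher dimension. In fact, [6] bounds the sum of these orders, with multiplicities, over all such $C$.

We also use Sard's theorem, parametric transversality, and **curve selection** [9]: if $t_*$ lies in the closure of a semianalytic set $Y$, there is a real analytic arc $\gamma$ with $\gamma(0)=t_*$ and $\gamma(\tau)\in Y$ for small $\tau>0$.

Put $\lambda(d)=B(4d)+1$. This number does not depend on $x$.

### 4.2 A bound at constrained extrema

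**Lemma 7.** Let $V=\{t\in\mathbb R^k:|t|<r,\ q_1>0,\dots,q_s>0\}$, where the $q_j$ are real Noetherian and the closed ball of radius $r$ lies in $\Omega$. Let $u,w$ be real Noetherian of degree $\le d$, with $d\ge e$, and positive on $V$. Then there are $a\in\mathbb R^k$ and $\varepsilon>0$ with the following property.

Suppose that $t\in V$, $w(t)<\varepsilon$, $\nabla w(t)\ne0$, and $t$ is a local extremum of $u\exp(a\cdot t)$ on its level set of $w$. Then $u(t)\ge w(t)^{\lambda(d)}$.

*Proof.* Write $\lambda=\lambda(d)$ and $V_i=\{t\in V:\partial_iw\ne0\}$. Define $\psi^i=(\psi^i_j)_{j\ne i}$ by
$$\psi^i_j=\partial_iw\,(\partial_ju+a_ju)-\partial_jw\,(\partial_iu+a_iu).$$
For fixed $a$, these $k-1$ functions are Noetherian of degree $\le4d$. By Lagrange multipliers, every extremum in the statement lies in $V_i\cap\{\psi^i=0\}$ for some $i$.

The Jacobian of $\psi^i$ with respect to $(a_j)_{j\ne i}$ is $u\,\partial_iw$ times the identity. So $(t,a)\mapsto\psi^i$ is a submersion on $V_i\times\mathbb R^k$. By parametric transversality, we can fix $a$ such that $0$ is a regular value of $\psi^i:V_i\to\mathbb R^{k-1}$ for every $i$.

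Suppose that no $\varepsilon$ works. Then, for some $i$, the semianalytic set
$$Y=\{t\in V_i:\psi^i=0,\ u<w^\lambda\}$$
contains a sequence along which $w\to0$. Let $t_*$ be a limit point of this sequence in the closed ball. Then $u(t_*)=w(t_*)=0$, so $t_*\notin Y$. Curve selection gives a nonconstant analytic arc $\gamma$ from $t_*$ into $Y$.

The complexification of $\gamma$ parametrizes an irreducible curve germ $C\subseteq\{\psi^i=0\}$. For small real $\tau>0$, the Jacobian of $\psi^i$ has rank $k-1$ at $\gamma(\tau)$. The complex zero set therefore has dimension one at these points. So $C$ lies in no component of higher dimension, and is itself a component.

Along $\gamma$ we have $0<u<w^\lambda$. Since $\gamma$ factors through the normalization of $C$,
$$\infty>\operatorname{ord}_Cu\ge\lambda\operatorname{ord}_Cw\ge\lambda>B(4d).$$
This contradicts the multiplicity bound. ∎

### 4.3 Removing equations

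**Lemma 8.** Let $p,q_1,\dots,q_s$ be real Noetherian, with $p\ge0$ at real points and $q_1=|t|^2$. Put $q=\prod_jq_j$, and let $d\ge\max(e,\deg p,\deg q+2)$. Define, near $0\in\mathbb R^k$,
$$Z=\{p=0,\ \text{all }q_j>0\},\qquad U=\{p<q^{\lambda(d)+1},\ \text{all }q_j>0\}.$$
Then $0\in\overline Z$ if and only if $0\in\overline U$.

*Proof.* Since $Z\subseteq U$, it suffices to assume $0\notin\overline Z$ and show $0\notin\overline U$. Choose a small $r$ such that $p>0$ on $V=\{|t|<r,\ \text{all }q_j>0\}$. We may assume $V\neq\emptyset$. Apply Lemma 7 with
$$u=p,\qquad w=(r^2-|t|^2)\,q,\qquad\lambda=\lambda(d).$$

Let $\eta<\varepsilon$ be a regular value attained by $w|_V$. The set $V\cap\{w=\eta\}$ is compact, because $w$ vanishes on $\partial V$. At a minimum point of $p\exp(a\cdot t)$ on this set, Lemma 7 gives $p\ge\eta^\lambda$. Hence $p\ge c\,\eta^\lambda$ on the whole set, where $c=\exp(-2|a|r)$.

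The analytic function $w$ vanishes at $0$ and is positive on $V$, so it is nonconstant on every open ball in $V$. By Sard's theorem, the points at which it takes a regular value are dense in $V$. By continuity,
$$p\ge c\,w^\lambda\quad\text{on }V\cap\{w<\varepsilon\}.$$
Since $q(0)=0$, every $t\in V$ close enough to $0$ satisfies
$$p\ge c\,(r^2-|t|^2)^\lambda q^\lambda\ge q^{\lambda+1}.$$
Thus $0\notin\overline U$. ∎

### 4.4 Truncating strict inequalities

**Lemma 9.** Let $h_1,\dots,h_m$ be real Noetherian, and let $h=\prod_jh_j$ have degree $\le d'$, where $d'\ge e$. Put $N=2\lambda(d')+2$. Let $T_N$ denote the Taylor polynomial of order $N$ at $0$. Then
$$0\in\overline{\{\text{all }h_j>0\}}\iff0\in\overline{\{\text{all }T_Nh_j>|t|^N\}}.$$

*Proof.* We have $h_j-T_Nh_j=O(|t|^{N+1})$. This gives the implication from right to left.

For the converse, the case where all $h_j(0)>0$ is immediate. Otherwise $V=\{|t|<r,\ \text{all }h_j>0\}$, for a small fixed $r$, omits $0$ and meets arbitrarily small spheres about $0$. Apply Lemma 7 with $u=h$, $w=|t|^2$ and $\lambda=\lambda(d')$.

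On each such sphere, maximize $h\exp(a\cdot t)$ over the compact subset where all $h_j\ge0$. The maximum is positive, so it is attained in the open set $V$. It is therefore a local maximum on the sphere. For small spheres, Lemma 7 gives $h(t)\ge|t|^{2\lambda}$ at this point.

Let $K\ge1$ bound all $|h_j|$ on the ball. At these points $h_j\ge K^{1-m}|t|^{2\lambda}$ for every $j$. Once $|t|$ is small enough,
$$T_Nh_j\ge K^{1-m}|t|^{N-2}-O(|t|^{N+1})>|t|^N.\qquad∎$$

### 4.5 The formula and its cost

Assume $P$ is quantifier-free, eliminating quantifiers first if necessary. Write
$$P(y)\wedge\bigwedge_it_i\ge0\wedge|t|^2>0$$
as a disjunction of systems $p=0\wedge\bigwedge_jq_j>0$. Here the polynomials are in $(t,y)$, $p$ is a sum of squares, and $q_1=|t|^2$.

For each disjunct, take $d$ as in Lemma 8, using the degrees of these polynomials. Let $h_1,\dots,h_m$ be the list
$$q_1,\ \dots,\ q_s,\ \ q^{\lambda(d)+1}-p.$$
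Take $d'$ and $N$ as in Lemma 9. None of these choices depends on $x$.

Let $D_i=\partial/\partial t_i+f_{i,\mu_i}(y_i)\cdot\nabla_{y_i}$. By the chain rule, the Taylor polynomial of $h_j(t,\Phi(t,x))$ is
$$\widehat h_j(t,x)=\sum_{|\alpha|\le N}(D^\alpha h_j)(0,x)\,\frac{t^\alpha}{\alpha!}.$$
This is a computable polynomial in $(t,x)$. Since $N$ is even, $|t|^N$ is also a polynomial. Let $\Theta(t,x)$ be the disjunction, over all disjuncts, of the formulas $\bigwedge_j\widehat h_j>|t|^N$.

Closure commutes with finite unions. Lemmas 8 and 9 therefore give, at every state $x$,
$$\Diamond^+P\iff P(x)\ \vee\ \forall\varepsilon>0\ \exists t\ \big(|t|^2<\varepsilon\wedge\Theta(t,x)\big).$$
For $\Diamond^-$, negate the fields. Decidability follows from Tarski's theorem.

Now fix $k$, and let the input be quantifier-free of length $\ell$. Enumerating sign conditions gives $2^{O(\ell)}$ disjuncts. The formula for $B$ shows that $d$, $\lambda(d)$, $d'$ and $N$ are at most $2^{\mathrm{poly}(\ell)}$.

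Each $D^\alpha h_j$ has $n+k$ variables and degree at most $d'+Ne$, so it has $2^{\mathrm{poly}(\ell)}$ monomials. Over a common denominator, each application of a $D_i$ adds $\mathrm{poly}(\ell)$ bits to the coefficients. So $\Theta$ is computable in time $2^{\mathrm{poly}(\ell)}$.

Each local condition is now a sentence with prefix $\forall x\,\exists\varepsilon\,\forall t$. With $M$ polynomials of degree at most $D$, such a sentence is decidable in time $(MD)^{O(nk)}$ times a polynomial in its length [10]. The total is $2^{\mathrm{poly}(\ell)}$. ∎

## 5. Decidability and its limit

### Proof of Theorem 3(a)

A single jump, with the other systems idle, is a matched tuple of monotone runs. Together with Lemma 6, this proves necessity.

For sufficiency, decompose a matched tuple of monotone runs as in Theorem 1(a). Each excursion is a subrun of a monotone run with equal end levels, so its level is constant. It thus consists of jumps and constant-level flows. A constant-level flow is a synchronous step in which the other systems idle. Jumps preserve $J$ by hypothesis, and synchronous steps preserve it by Lemma 5. ∎

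### Proof of Theorem 3(b)

Sufficiency is Lemma 5. For necessity, suppose that $x\in J\cap S$ satisfies $\Diamond^+_\mu(S\wedge\neg J)$. Curve selection gives an analytic arc $\gamma$ with $\gamma(0)=0$ such that, for small $\tau>0$,
$$\gamma(\tau)\in[0,\infty)^k,\qquad\Phi_\mu(\gamma(\tau),x)\in S\setminus J.$$
Each coordinate of $\gamma$ is zero or has positive leading coefficient. All coordinates are therefore nondecreasing on a small interval $[0,\tau_0]$. The schedule $\theta(s)=\gamma(s\tau_0)$ gives a $(\mu,S)$-step that leaves $J$.

If the second local condition fails at $x\in S\setminus J$, we similarly get an arc with $\Phi_\mu(-\gamma(\tau),x)\in S\cap J$. Start at $\Phi_\mu(-\gamma(\tau_0),x)$ and use the schedule $\theta(s)=\gamma(\tau_0)-\gamma((1-s)\tau_0)$. This step starts in $J$ and ends at $x\notin J$. ∎

### Proof of Theorem 3(c)

States of $\Gamma$ outside $S_\mu$ have no runs of $\delta_1;\dots;\delta_k$. So fix $x\in\Gamma\cap S_\mu$, with level $l_0$. Let $I_i$ be the interval of durations of runs of $\delta_i$ from $x$, and let $G_i:I_i\to\mathbb R$ be the level. Put
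$$Z=\Big\{t\in\prod_iI_i:G_1(t_1)=\dots=G_k(t_k)\Big\},\qquad F(t)=p(\Phi_\mu(t,x)).$$
The box formula at $x$ says that $F$ vanishes on $Z$. By Lemma 6, $\neg\Diamond^+_\mu(S_\mu\wedge p\neq0)$ says that $F$ vanishes on $Z$ near $0$. We must show that the local statement implies the global one.

Each $G_i$ is analytic and monotone, hence constant or strictly monotone.

*Case 1: some $G_i$ is constant on $I_i$.* This includes $I_i=\{0\}$. Then $Z$ is a product whose $j$-th factor is $I_j$ if $G_j$ is constant, and $\{0\}$ otherwise. Apply the identity theorem on each segment from $0$ in $Z$.

*Case 2: no $G_i$ is constant.* We may assume $Z\ne\{0\}$. Then all $G_i$ move in the same direction, say upward. The set $\Lambda=\bigcap_iG_i(I_i)$ is an interval with left endpoint $l_0$. Moreover $Z=\zeta(\Lambda)$ for the continuous map $\zeta(l)=(G_i^{-1}(l))_i$.

Suppose $F\circ\zeta$ is not identically zero, and let $l_*=\inf\{l\in\Lambda:F(\zeta(l))\ne0\}$. Then $l_*>l_0$, and $F(\zeta(l_*))=0$ by continuity. So $l_*$ is interior to $\Lambda$, and $\zeta_i(l_*)$ is interior to $I_i$.

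Since $G_i$ is increasing, $G_i-l_*$ vanishes at $\zeta_i(l_*)$ to an odd order $m_i$. Hence $G_i-l_*=u_i^{m_i}$ for a real analytic local coordinate $u_i$. With $m=\prod_im_i$, which is odd,
$$\zeta_i(l_*+\tau^m)=u_i^{-1}(\tau^{m/m_i}).$$
So $F(\zeta(l_*+\tau^m))$ is analytic at $\tau=0$. It vanishes for small $\tau<0$, hence also for small $\tau>0$. This contradicts the definition of $l_*$. ∎

The complexity claims in Theorem 3 follow from §4.5. For fixed $k$ there are polynomially many mode tuples, and the jump conditions are universal sentences.

### Proof of Proposition 4

We use the familiar trigonometric encoding of the integers. Given $P\in\mathbb Z[a_1,\dots,a_m]$, let $\delta_1$ be
$$\dot u=1,\quad\dot a_j=0,\quad\dot s_j=a_jc_j,\quad\dot c_j=-a_js_j\quad(0\le j\le m)\quad\&\quad u\le7,$$
with level $g_1=\sum_j(1-c_j)$. Let $\delta_2$ be idle, with $g_2=0$. Let
$$J=\Big(u=0\wedge a_0=1\wedge P(a_1,\dots,a_m)=0\wedge\bigwedge_j(s_j=0\wedge c_j=1)\Big).$$
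Starting from $J$, we have $c_j=\cos(a_ju)$. So $\Delta$ holds at a time $u\in(0,7]$ exactly when $u=2\pi$ and all $a_j$ are integers. Each of the sequents
$$J\vdash[\delta_1;\delta_2](\Delta\to J),\qquad J\vdash[\delta_1;\delta_2](\Delta\to u=0)$$
is therefore valid exactly when $P$ has no integer zero. This is undecidable [11]. ∎

## 6. An example beyond (Sync)

Consider two cars that start at rest at the origin and obey
$$\dot x_i=v_i,\qquad\dot v_i=A_i(x_i)-c(v_i).$$
Here $A_1\le A_2$ are polynomials with $A_2>0$, and $c$ is a nondecreasing polynomial with $c(0)=0$. We show that $|v_1|\le v_2$ whenever the cars are observed at the same position. Apply (Sync\*) with $g_i=x_i$ and
$$J=(x_1=x_2\wedge|v_1|\le v_2).$$

*Excursions.* The energy $v_1^2/2-\int_0^{x_1}A_1$ has derivative $-v_1c(v_1)\le0$. So a return to the same position does not increase $|v_1|$. Starting from $v_2\ge0$, car 2 has $v_2>0$ at all later times, so its excursions are trivial.

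*Local conditions.* By Theorem 3(b), it suffices to check synchronous steps. Those in which a car idles are excursions. For the others, parametrize the schedule by $\theta_1+\theta_2$, which makes it Lipschitz. Let $\xi=x_1=x_2$ and $w=v_1^2-v_2^2$. Almost everywhere,
$$\xi'=v_1\theta_1'=v_2\theta_2'\ge0,\qquad w'=2\xi'\big(A_1(\xi)-A_2(\xi)-c(v_1)+c(v_2)\big).$$
If $w>0$ and $\xi'>0$, then $v_1>v_2$. So $w'\le0$ almost everywhere on $\{w>0\}$, and $w\le0$ is preserved. This proves the claim.

The case $A_1=1$, $A_2=2$, $c=0$ is the leading example of [1]. There the positivity premises of (Sync) already fail for $g_i=x_i$, because the cars start at rest.

Now take $A_1=1-x$, $A_2=2+x^2$, $c(v)=v$ and $E=(x_1=x_2=1)$. Car 1 is an underdamped oscillator that passes position $1$ infinitely often, and car 2 reaches that position. The premises of (Sync) would force $g_1$ to increase strictly along the run of car 1, yet take the same value at all these passages. So (Sync) does not apply to this sequent for *any* choice of $g_1,g_2$, while (Sync\*) proves it with the linear invariant $J$.
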